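\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Geometric Property (T): short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the main theorem of Willett and Yu on geometric property (T). That theorem says that the property is a coarse invariant, and relates it to expanders, amenability, property (T) for groups, and coarse forms of a-T-menability.

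We restate geometric property (T) as an inequality involving finitely many matrices with zero row sums, and transport these matrices across a coarse equivalence by explicit formulas. The results on groups and on a-T-menability both come from one lemma about kernels.
\end{abstract}

\maketitle

\section{Introduction}

Willett and Yu introduced \emph{geometric property (T)} in \cite[Section 7]{WY1}, in their work on the maximal coarse Baum--Connes conjecture, and developed its theory in \cite{WY}. Informally, it asks that in every representation of the translation algebra $\C_u[X]$ of a space $X$, almost constant vectors be close to constant ones. Our aim is to give a short, self-contained proof of their main result, \cite[Theorem 1.1]{WY}.

All graphs will have bounded degree. A \emph{sequence of finite graphs} means a sequence $(X_n)$ of finite connected graphs with a common degree bound, and is identified with the disjoint union $\sqcup X_n$.

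\begin{theorem}[Willett--Yu]\label{main}
\leavevmode
\begin{enumerate}
\item Coarse equivalences preserve geometric property (T) (Theorem \ref{cinv}).
\item A sequence of finite graphs with geometric property (T) and $|X_n|\to\infty$ is an expander (Corollary \ref{exp}). Some expanders do not have geometric property (T) (Corollary \ref{strict}).
\item For infinite connected graphs, geometric property (T) is equivalent to non-amenability (Theorem \ref{amen}).
\item Let $(\Gamma_n)$ be a decreasing sequence of finite index normal subgroups of a finitely generated group $\Gamma$, with trivial intersection. The sequence of Cayley graphs $(\Gamma/\Gamma_n)$ has geometric property (T) exactly when $\Gamma$ has property (T) (Theorem \ref{groups}).
\item If a sequence of finite graphs with $\sup_n|X_n|=\infty$ admits a fibered coarse embedding into Hilbert space, or has the boundary Haagerup property, then it does not have geometric property (T) (Theorem \ref{atmen}).
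\end{enumerate}
\end{theorem}

The largest simplification is in part (1). As in \cite{WY}, one has to compare $X$ with a coarsely dense subset $Y$. The proof there uses an averaging projection, weighted isomorphisms, an induced inner product, and estimates comparing two orthogonal complements. We use only restriction to $Y$ and pullback along a retraction $X\to Y$. Both preserve constant vectors, so both control the distance to the constant vectors, and each implication becomes one chain of inequalities.

Parts (4) and (5) both follow from Lemma \ref{state}, which builds a state from a kernel. For (4), this replaces the use of maximal crossed products and completely positive maps in \cite{WY}. For (5), we evaluate the state on powers of a random walk. This replaces Tutte's matching theorem and the analysis of constant vectors in the resulting representations. Throughout, one edge colouring takes the place of the decomposition lemmas for partial translations.

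Several ingredients come from earlier work. The reduction to coarsely dense subsets, the passage to a corner of $\C_u[X]$, and the states built from exponentials of negative type kernels are ideas of \cite{WY}. Our proof of (3) is a condensed form of theirs. Mimura, Ozawa, Sako and Suzuki \cite[Sections 2 and 3]{MOSS} record that functions and permutations generate $\C_u[X]$. They prove the harder half of (4) by averaging and lifting sums of squares, and our argument is dual to that one. Guo and Wang \cite{GW} describe constant vectors using permutations, and measure distance to the constant vectors, in a Banach space setting. Lemma \ref{gap} is the familiar source of Kazhdan projections; compare Vergara \cite{V}. Finn-Sell \cite{F} obtained negative type kernels from fibered coarse embeddings, and Dell'Aiera and Willett \cite{DW} study groupoid counterparts of (4) and (5).

Part (1) has been extended to non-discrete spaces by Winkel \cite{W}, to Banach space representations in \cite{GW}, and to Morita equivalence of ample groupoids by Qiang, Liu and Hou \cite{QLH}. We do not use these extensions. We have not compared their proofs with ours line by line, and claim no priority for any single device.

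\subsection*{Outline}
Sections \ref{cssec} and \ref{transsec} give the definitions and the reformulation of geometric property (T). Sections \ref{cinvsec} to \ref{atmensec} treat the five parts of Theorem \ref{main} in order, except that the example for part (2) comes after part (4). Section \ref{comsec} contains two comments. Beyond textbook facts, we use only Schoenberg's theorem and, for that example, Selberg's expanders. Both are stated where they are needed.

\section{Coarse structures and group actions}\label{cssec}

In this section we describe the spaces under consideration by means of group actions.

\begin{definition}
A \emph{space} is the vertex set $X$ of a countable graph of bounded degree. Its edge metric $d$ is infinite between different components. A set $E\subseteq X\times X$ is \emph{controlled} if $d$ is bounded on it. A controlled set $E$ is \emph{generating} if each controlled set lies in some composition $E\circ\cdots\circ E$.
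\end{definition}

As coarse spaces, these are exactly the bounded geometry monogenic spaces of \cite[Definition 2.3]{WY}: a generating set for such a space supplies the edges of a graph.

\begin{definition}
A \emph{marking} of $X$ is an action on $X$ of a group $G$, together with a finite generating set $S=S^{-1}\ni e$ of $G$, such that $E_S:=\{(sx,x)\mid s\in S,\ x\in X\}$ is a generating controlled set.
\end{definition}

\begin{lemma}\label{colour}
For any generating set $E$ there is a marking such that $s^2=e$ for all $s\in S$, and $E_S$ is the union of $E$, $E^{-1}$ and the diagonal. Moreover, any two distinct points are exchanged by at most one $s\in S$.
\end{lemma}

\begin{proof}
The pairs $\{x,y\}$ with $x\neq y$ and $(x,y)\in E$ are the edges of a graph of bounded degree. Colour them greedily with finitely many colours so that adjacent edges have different colours. Each colour gives an involution of $X$, which exchanges the ends of each edge of that colour and fixes all other points. Let $S$ consist of these involutions and the identity, and let $G$ be the group they generate.
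\end{proof}

\section{Translation algebras and Kazhdan families}\label{transsec}

In this section we recall geometric property (T), and then remove generating sets from its definition.

The \emph{translation algebra} $\C_u[X]$ is the $*$-algebra of complex $X$-by-$X$ matrices with bounded entries and controlled support. Its diagonal is $l^\infty(X)$. A \emph{partial translation} is an element with entries in $\{0,1\}$ and at most one $1$ in each row and column. A \emph{representation} is a unital $*$-representation by bounded operators on a Hilbert space $\h$. Inner products are linear in the second variable. A vector $\xi$ is \emph{constant} if $v\xi=vv^*\xi$ for every partial translation $v$, and $\h_c$ denotes the closed subspace of constant vectors.

\begin{definition}[{\cite[Definition 3.4]{WY}}]\label{geot}
A space $X$ has \emph{geometric property (T)} if each generating set $E$ admits a $c>0$ with the following property. For every representation $\h$ and every $\xi\in\h_c^\perp$, some partial translation $v$ supported in $E$ satisfies $\|(vv^*-v)\xi\|\geq c\|\xi\|$.
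\end{definition}

Let $\one$ be the all-ones column, and let
$$
I_X:=\{T\in\C_u[X]\mid T\one=0\}
$$
be the left ideal of matrices with zero row sums. Given a marking, let $u_g\in\C_u[X]$ be the permutation matrix with support $\{(gx,x)\mid x\in X\}$.

\begin{lemma}\label{span}
For any marking, the following hold.
\begin{enumerate}
\item Each $T\in\C_u[X]$ is a finite sum $\sum_g f_gu_g$ with $f_g\in l^\infty(X)$. In particular, $\C_u[X]$ is spanned by unitaries.
\item The elements $1-u_s$, $s\in S$, generate $I_X$ as a left ideal.
\item A vector is constant if and only if it is fixed by $G$, if and only if it is killed by $I_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For some $n$, every pair in the support of $T$ has the form $(gx,x)$ with $g\in S^n$. Assigning one such $g$ to each pair gives the sum in (1), and $l^\infty(X)$ is spanned by unitaries.

If $T\in I_X$ then $\sum f_g=0$, so $T=-\sum f_g(1-u_g)$. Now (2) follows from the identity $1-u_{gh}=(1-u_g)+u_g(1-u_h)$.

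A constant vector is fixed by $G$, as each $u_g$ is a unitary partial translation. A fixed vector is killed by $I_X$, by (2). A vector killed by $I_X$ is constant, as $vv^*-v\in I_X$ for every partial translation $v$.
\end{proof}

\begin{definition}
A \emph{Kazhdan family} for $X$ is a finite family $(T_j)$ in $I_X$ such that, for every representation $\h$ and every $\xi\in\h$,
$$
\dist(\xi,\h_c)\leq\sum_j\|T_j\xi\|.
$$
\end{definition}

\begin{proposition}\label{equiv}
For any marking of $X$, the following are equivalent.
\begin{enumerate}
\item $X$ has geometric property (T).
\item $X$ has a Kazhdan family.
\item There is $c>0$ such that $\max_{s\in S}\|(1-u_s)\xi\|\geq c\|\xi\|$ for every representation $\h$ and every $\xi\in\h_c^\perp$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (3) holds, then $(c^{-1}(1-u_s))_{s\in S}$ is a Kazhdan family. Conversely, write the members of a Kazhdan family as $T_j=\sum_s a_{js}(1-u_s)$. Each $a_{js}$ is a linear combination of unitaries, so its norm is bounded independently of the representation. This gives (3). In particular, (3) does not depend on the marking.

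Now fix a generating set $E$, and take the marking from Lemma \ref{colour}. A partial translation $v$ supported in $E$ has the form $\sum_{s\in S}f_su_s$, where the $f_s$ are characteristic functions with sum $vv^*$. Hence
$$
\|(vv^*-v)\xi\|\leq\sum_{s\in S}\|(1-u_s)\xi\|.
$$
In the other direction, given $s\in S$, order each pair of points exchanged by $s$ so that it lies in $E$. These ordered pairs form the support of a partial translation $v$ with $1-u_s=(1-v^*)(vv^*-v)$, and so
$$
\|(1-u_s)\xi\|\leq 2\|(vv^*-v)\xi\|.
$$
Thus for every $E$, the condition on $E$ in Definition \ref{geot} is equivalent to (3).
\end{proof}

\section{Coarse invariance}\label{cinvsec}

In this section we prove part (1) of Theorem \ref{main}. Recall that $X$ and $Y$ are \emph{coarsely equivalent} if there are maps $f:X\to Y$ and $f':Y\to X$, each taking controlled sets to controlled sets, whose two compositions are at bounded distance from the identity maps.

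\begin{theorem}\label{cinv}
If one of two coarsely equivalent spaces has geometric property (T), then so does the other.
\end{theorem}

For any subset $Y$ of a space $X$, define $\C_u[Y]$ and $I_Y$ using the restricted metric, and call a vector constant if $I_Y$ kills it. Kazhdan families then make sense for $Y$. We call $Y$ \emph{coarsely dense} if $d(\cdot,Y)$ is bounded on $X$.

\begin{proposition}\label{dense}
A coarsely dense subset $Y\subseteq X$ has a Kazhdan family if and only if $X$ has one.
\end{proposition}

\begin{proof}
Let $p$ be the characteristic function of $Y$, so that $\C_u[Y]=p\C_u[X]p$ and $I_Y=I_X\cap\C_u[Y]$. Choose a retraction $r:X\to Y$ at bounded distance from the identity. Its fibres have at most $m$ points, for some $m$. Label the points of each fibre by distinct elements of $\{1,\dots,m\}$, giving the label $1$ to the point of $Y$. Let $v_i$ be the partial translation with support $\{(x,r(x))\mid x\text{ has label }i\}$, and put $R=\sum_i v_i$. Thus $R$ is the matrix of pullback along $r$. We have
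$$
v_ip=v_i,\qquad \sum_i v_iv_i^*=1,\qquad Rp=R,\qquad pR=p,\qquad R\one=\one,
$$
and $\|R\|\leq m$ in every representation.

A representation $\h$ of $\C_u[X]$ gives a representation $\K=p\h$ of $\C_u[Y]$. Every representation $\K$ of $\C_u[Y]$ arises in this way. Indeed, as $\sum v_iv_i^*=1$, the map
$$
\theta:\C_u[X]\to M_m(\C_u[Y]),\qquad T\mapsto(v_i^*Tv_j)_{i,j}
$$
is a $*$-homomorphism. It sends each $T\in\C_u[Y]$ to $\mathrm{diag}(T,0,\dots,0)$, so we may take $\h=\theta(1)\K^m$. It is therefore enough to consider pairs $\h$ and $\K=p\h$.

For $T\in I_X$ we have
\begin{equation}\label{pull}
TR=\sum_i v_i(v_i^*TR)\qquad\text{and}\qquad v_i^*TR\in I_Y,
\end{equation}
the latter because $TR\one=T\one=0$. It follows that $R\K_c\subseteq\h_c$. Also $p\h_c\subseteq\K_c$, since $I_Yp\subseteq I_X$.

Suppose that $(T_j)$ is a Kazhdan family for $X$. Each $\eta\in\K$ equals $pR\eta$, so by \eqref{pull},
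$$
\dist(\eta,\K_c)\leq\dist(R\eta,\h_c)\leq\sum_j\|T_jR\eta\|\leq\sum_{i,j}\|v_i^*T_jR\eta\|.
$$
Hence $(v_i^*T_jR)_{i,j}$ is a Kazhdan family for $Y$.

Suppose instead that $(T_j)$ is a Kazhdan family for $Y$. Each $\xi\in\h$ equals $(1-R)\xi+Rp\xi$, so
$$
\dist(\xi,\h_c)\leq\|(1-R)\xi\|+m\dist(p\xi,\K_c)\leq\|(1-R)\xi\|+\sum_j\|mT_j\xi\|.
$$
Hence $1-R$ and the $mT_j$ form a Kazhdan family for $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cinv}]
Let $f:X\to Y$ be a coarse equivalence. Then $f(X)$ is coarsely dense, and preimages of controlled sets under $f\times f$ are controlled. Let $X'$ contain exactly one point from each non-empty fibre of $f$. Then $X'$ is coarsely dense in $X$, and the bijection $f:X'\to f(X)$ matches up controlled sets, and hence Kazhdan families. Now apply Propositions \ref{dense} and \ref{equiv}.
\end{proof}

\section{Laplacians and random walks}\label{lapsec}

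In this section we record the spectral consequence of geometric property (T). Given a marking, set
$$
\Delta=\sum_{s\in S}(1-u_s),\qquad P=1-\frac{\Delta}{2|S|}=\frac1{2|S|}\sum_{s\in S}(1+u_s).
$$
The matrix $P$ has non-negative entries and row sums $1$. As $S=S^{-1}$, it satisfies $0\leq P\leq1$ in every representation.

\begin{lemma}\label{gap}
If $X$ has geometric property (T), there is $\lambda\in(0,1)$ such that in every representation, $P=1$ on $\h_c$ and $0\leq P\leq\lambda$ on $\h_c^\perp$.
\end{lemma}

\begin{proof}
The group $G$ fixes $\h_c$ pointwise and preserves $\h_c^\perp$. For $\xi\in\h_c^\perp$, Proposition \ref{equiv} gives $\langle\xi,\Delta\xi\rangle=\frac12\sum_s\|(1-u_s)\xi\|^2\geq\frac12c^2\|\xi\|^2$.
\end{proof}

A sequence of finite graphs is an \emph{expander} if $|X_n|\to\infty$ and the non-zero eigenvalues of the graph Laplacians are bounded away from zero.

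\begin{corollary}\label{exp}
A sequence of finite graphs with geometric property (T) and $|X_n|\to\infty$ is an expander.
\end{corollary}

\begin{proof}
Apply Lemma \ref{colour} to $E=\{(x,y)\mid d(x,y)\leq1\}$. For this marking $\Delta$ is the graph Laplacian. Now use Lemma \ref{gap} with $\h=l^2(X)$.
\end{proof}

\section{Relationship with amenability}\label{amensec}

In this section we prove part (3) of Theorem \ref{main}. A space is \emph{amenable} if $l^\infty(X)$ has a mean, that is, a positive unital functional, invariant under all partial translations. Fix a marking. Each partial translation splits into finitely many restrictions of elements of $G$, so it is equivalent to ask for a $G$-invariant mean.

\begin{theorem}\label{amen}
An infinite connected space $X$ fails to have geometric property (T) if and only if it is amenable.
\end{theorem}

\begin{proof}
If geometric property (T) fails, Proposition \ref{equiv} gives unit vectors $\xi_n$ in representations $\h_n$ with $\|(1-u_s)\xi_n\|\to0$ for all $s\in S$. Since $f\circ s=u_s^*fu_s$, any weak-$*$ cluster point of the means $f\mapsto\langle\xi_n,f\xi_n\rangle$ is $G$-invariant.

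For the converse we use Day's convexity argument \cite{D}. An invariant mean is a weak-$*$ limit of probability vectors in $l^1(X)$. So zero is in the weak closure, and therefore the norm closure, of the convex set
$$
\{(\nu-u_s\nu)_{s\in S}\mid\nu\text{ a probability vector}\}\subseteq l^1(X)^S.
$$
As $\|(1-u_s)\sqrt\nu\|_2^2\leq\|\nu-u_s\nu\|_1$, there are unit vectors $\xi\in l^2(X)$ with $\max_s\|(1-u_s)\xi\|$ arbitrarily small. But $G$ acts transitively on the infinite set $X$, so $l^2(X)_c=0$. Thus condition (3) of Proposition \ref{equiv} fails.
\end{proof}

\section{Relationship with property (T) for groups}\label{groupsec}

In this section we prove part (4) of Theorem \ref{main}, and complete part (2). Let $\Gamma$ be a group with a finite generating set $S=S^{-1}\ni e$. Let $(\Gamma_n)$ be a decreasing sequence of finite index normal subgroups with trivial intersection, and make each $\Gamma/\Gamma_n$ a Cayley graph using $S$.

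\begin{theorem}\label{groups}
The space $\sqcup\,\Gamma/\Gamma_n$ has geometric property (T) exactly when $\Gamma$ has property (T).
\end{theorem}

We need a lemma that applies to any marked sequence of finite graphs $X=\sqcup X_n$. A \emph{kernel} on $X$ will mean a function $\kappa:\sqcup(X_n\times X_n)\to\C$ that is bounded on controlled sets. Let $\partial X=\beta X\setminus X$ be the set of free ultrafilters on $X$. The \emph{limits} of $\kappa$ are the functions
$$
\kappa^\omega:G\times G\to\C,\qquad\kappa^\omega(g,h)=\lim_{x\to\omega}\kappa(gx,hx)\qquad(\omega\in\partial X).
$$
A function $a$ of two variables has \emph{positive type} if it equals $1$ on the diagonal and all finite matrices $(a(g_i,g_j))$ are positive semi-definite.

\begin{lemma}\label{state}
Let $\kappa$ be a kernel whose limits all have positive type, and let $\U$ be a free ultrafilter on $\N$. There is a unit vector $\eta$ in a representation of $\C_u[X]$ such that for all $T\in\C_u[X]$,
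$$
\langle\eta,T\eta\rangle=\lim_{n\to\U}\frac1{|X_n|}\sum_{x,y\in X_n}T_{xy}\kappa(x,y).
$$
\end{lemma}

\begin{proof}
Call the right hand side $\phi(T)$. For $f\in l^\infty(X)$, let $\mu(f)$ be the limit along $\U$ of the averages of $f$ over $X_n$. If $f$ has limit zero along every $\omega\in\partial X$, then $f\in c_0(X)$, so $\mu(f)=0$. Taking $f(x)=\kappa(x,x)-1$ shows that $\phi(1)=1$.

For $T=\sum f_gu_g$ we have $\phi(T^*T)=\mu(F)$, where
$$
F(x)=\sum_{y,z}\overline{T_{xy}}T_{xz}\kappa(y,z)=\sum_{g,h}\overline{f_g(x)}f_h(x)\kappa(g^{-1}x,h^{-1}x).
$$
The last sum runs over a fixed finite set, so by hypothesis $F$ has a non-negative limit along every $\omega\in\partial X$. Hence $\mu(F)=\mu(|F|)\geq0$, and $\phi$ is a state. Apply the GNS construction. It yields bounded operators, because $\C_u[X]$ is spanned by unitaries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
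Recall that $\Gamma$ has property (T) if there is $c>0$ such that
\begin{equation}\label{kaz}
\max_{s\in S}\|\xi-\pi(s)\xi\|\geq c
\end{equation}
for every unit vector $\xi$ in a unitary representation $\pi$ with no non-zero fixed vectors. Put $X_n=\Gamma/\Gamma_n$, and mark $X=\sqcup X_n$ by the action $g\cdot x=xg^{-1}$ of $\Gamma$. If $\Gamma$ has property (T), then \eqref{kaz} applies to $\h_c^\perp$ by Lemma \ref{span}(3). So $X$ has geometric property (T) by Proposition \ref{equiv}.

Conversely, let $c$ be as in Proposition \ref{equiv}(3), and let $\pi$ and $\xi$ be as above. For $x,y\in X_n$, choose a shortest $\gamma\in\Gamma$ with $x=\gamma\cdot y$, and set $\kappa(x,y)=\langle\xi,\pi(\gamma)\xi\rangle$. If $x=g\cdot y$, then $\gamma^{-1}g$ lies in $\Gamma_n$ and has length at most $2|g|$, so it is trivial once $n$ is large. Thus for each $g$,
$$
\kappa(g\cdot y,y)=\langle\xi,\pi(g)\xi\rangle\quad\text{for all but finitely many }y\in X.
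$$
Every limit of $\kappa$ therefore equals $(g,h)\mapsto\langle\pi(g^{-1})\xi,\pi(h^{-1})\xi\rangle$, which has positive type. Lemma \ref{state} gives a representation $\h$ and a vector $\eta\in\h$ with $\langle\eta,u_g\eta\rangle=\langle\xi,\pi(g)\xi\rangle$ for all $g$.

It follows that $u_g\eta\mapsto\pi(g)\xi$ extends to an equivariant isometry on the closed span $V$ of the $u_g\eta$. So $V$ has no non-zero fixed vectors. The projection onto $V$ commutes with $\Gamma$, and therefore kills $\h_c$. Hence $\eta\in\h_c^\perp$, and
$$
\max_s\|\xi-\pi(s)\xi\|=\max_s\|(1-u_s)\eta\|\geq c,
$$
which is \eqref{kaz}.
\end{proof}

\begin{corollary}\label{strict}
There is an expander without geometric property (T).
\end{corollary}

\begin{proof}
By Selberg's theorem, the Cayley graphs of $SL_2(\Z/2^n\Z)$ with respect to a fixed finite generating set of $SL_2(\Z)$ form an expander \cite[Sections 4.3 and 4.4]{L}. The group $SL_2(\Z)$ is infinite and virtually free, so it does not have property (T) \cite[Sections 1.3 and 1.7]{BHV}. Apply Theorem \ref{groups}.
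\end{proof}

\section{Relationship with coarse a-T-menability}\label{atmensec}

In this section we prove part (5) of Theorem \ref{main}. Throughout, $X=\sqcup X_n$ is a marked sequence of finite graphs.

\begin{theorem}\label{atmen}
Suppose that $X$ admits a fibered coarse embedding into Hilbert space, or has the boundary Haagerup property. If $X$ has geometric property (T), then $\sup_n|X_n|<\infty$.
\end{theorem}

We first recall the two hypotheses. A real function $a$ of two variables has \emph{negative type} if it is symmetric, vanishes on the diagonal, and satisfies $\sum z_iz_ja(g_i,g_j)\leq0$ for all finite families of reals with $\sum z_i=0$. Squared distance in a Hilbert space is an example. Schoenberg's theorem \cite[Theorem C.3.2]{BHV} states that if $a$ has negative type, then $e^{-ta}$ has positive type for every $t>0$.

\begin{definition}[\cite{CWY}]\label{fce}
A \emph{fibered coarse embedding} of $X$ into a Hilbert space $H$ consists of Hilbert spaces $H_x$, vectors $\sigma(x)\in H_x$, and non-decreasing functions $\rho_\pm:[0,\infty)\to[0,\infty)$ tending to infinity, with the following property. For each $r>0$ there is a finite set $K_r\subseteq X$ and, for each $C\subseteq X\setminus K_r$ of diameter less than $r$, a family of bijective affine isometries $t_C(x):H_x\to H$, $x\in C$, such that:
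\begin{enumerate}
\item for all $x,y\in C$,
$$
\rho_-(d(x,y))\leq\|t_C(x)\sigma(x)-t_C(y)\sigma(y)\|\leq\rho_+(d(x,y));
$$
\item for any two such sets $C$ and $C'$, the map $t_C(x)t_{C'}(x)^{-1}$ is independent of $x\in C\cap C'$.
\end{enumerate}
\end{definition}

We only use sets $C$ that lie in a single $X_n$. So it makes no difference if the components are instead placed at finite distances tending to infinity. Ordinary coarse embeddings are a special case.

For a controlled set $E$, let $\overline E$ be its closure in $\beta X\times\beta X$, and put $\partial E=\overline E\cap(\partial X\times\partial X)$.

\begin{definition}[{\cite{FW}, in the form of \cite[Definition 8.2]{WY}}]\label{bhp}
The space $X$ has the \emph{boundary Haagerup property} if there is a function $b:\bigcup_E\partial E\to[0,\infty)$ such that:
\begin{enumerate}
\item $b$ is continuous on each $\partial E$;
\item $b$ has negative type on each subset of $\partial X$ all of whose pairs lie in its domain;
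\item each sublevel set $\{b\leq M\}$ lies in some $\partial E$.
\end{enumerate}
\end{definition}

The next lemma extracts what we need from either definition.

\begin{lemma}\label{kernel}
Under either hypothesis, there is a kernel $k\geq0$ on $X$ whose limits have negative type and whose sublevel sets are controlled.
\end{lemma}

\begin{proof}
Given a fibered coarse embedding, choose $r_n\to\infty$ so slowly that $X_n\cap K_{r_n}=\varnothing$ for all large $n$. For these $n$, and $x,y\in X_n$ with $d(x,y)<r_n$, use the isometries at scale $r_n$ to define
$$
k(x,y)=\|t_C(x)\sigma(x)-t_C(y)\sigma(y)\|^2.
$$
Here $C\subseteq X_n$ is any set of diameter less than $r_n$ containing $x$ and $y$; by Definition \ref{fce}(2), the choice does not matter. For all other pairs put $k=d$. Then
$$
\min\{\rho_-(d)^2,d\}\leq k\leq\max\{\rho_+(d)^2,d\},
$$
so $k$ is a kernel with controlled sublevel sets. For finite $F\subseteq G$ and all but finitely many $x$, the set $Fx$ can serve as $C$, so $k$ has negative type on it. Hence the limits of $k$ have negative type.

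Now let $b$ be as in Definition \ref{bhp}, and put $D_j=\{(x,y)\mid d(x,y)=j\}$ for integers $j\geq0$. The closures $\overline{D_j}$ are pairwise disjoint. This is standard \cite{STY}, but here is a proof. Given $i<j$, colour $X$ with finitely many colours so that distinct points within distance $2j$ have different colours. The union over the colour classes $C$ of the rectangles $\{x\mid d(x,C)\leq i\}\times C$ contains $D_i$ and misses $D_j$. Its closure is clopen, so it separates $\overline{D_i}$ from $\overline{D_j}$.

Let $m_j$ be the minimum of $b$ on $\partial D_j$, or $j$ if that set is empty. By disjointness and Definition \ref{bhp}(3), $m_j\to\infty$. Use Tietze's theorem to extend $b|_{\partial D_j}$ to a continuous function $\overline{D_j}\to[m_j,\infty)$, and let $k$ agree with this extension on $D_j$. Then $k$ is a kernel with controlled sublevel sets. Given $g,h\in G$ and $\omega\in\partial X$, the bounded function $d(gx,hx)$ is constant on a set belonging to $\omega$. Continuity therefore gives $k^\omega(g,h)=b(g\omega,h\omega)$, and this has negative type.
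\end{proof}

The remaining step is modelled on Gromov's argument that expanders do not coarsely embed into Hilbert space.

\begin{proof}[Proof of Theorem \ref{atmen}]
Suppose that $\sup|X_n|=\infty$, and choose a free ultrafilter $\U$ along which $|X_n|\to\infty$. Take $P$ and $\lambda$ from Lemma \ref{gap}, and $k$ from Lemma \ref{kernel}. As $k$ is bounded on the support of $P$, we can fix $t>0$ so small that $\kappa=e^{-tk}$ is at least $(1+\lambda)/2$ there. By Schoenberg's theorem, Lemma \ref{state} applies to $\kappa$. Since $P$ has non-negative entries and row sums $1$, the resulting unit vector satisfies $\langle\eta,P\eta\rangle\geq(1+\lambda)/2$.

The spectrum of $P$ lies in $[0,\lambda]\cup\{1\}$, so $1-P^l\leq(1-P)/(1-\lambda)$ for all $l\geq1$. Consequently
\begin{equation}\label{lower}
\langle\eta,P^l\eta\rangle\geq\tfrac12\qquad\text{for all }l\geq1.
\end{equation}

Next apply Lemma \ref{gap} to $l^2(X)$. There the projection onto the constant vectors has entries $1/|X_n|$ on $X_n\times X_n$, so
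$$
0\leq(P^l)_{xy}\leq\frac1{|X_n|}+\lambda^l\qquad(x,y\in X_n).
$$
The set $\{\kappa>1/4\}$ is controlled, so it has at most $N$ points in each row, for some $N$. Since $\kappa\leq1$ and $P^l$ has row sums $1$,
$$
\sum_{y\in X_n}(P^l)_{xy}\kappa(x,y)\leq\frac14+N\Big(\frac1{|X_n|}+\lambda^l\Big)\qquad(x\in X_n).
$$
Averaging over $x$ and taking the limit along $\U$ gives $\langle\eta,P^l\eta\rangle\leq\frac14+N\lambda^l$. For large $l$ this contradicts \eqref{lower}.
\end{proof}

\section{Comments}\label{comsec}

We end with two by-products of the proofs.
\begin{enumerate}
\item The proof of Proposition \ref{dense} uses no generating set. Having a Kazhdan family, with constant vectors defined as those killed by $I_X$, is therefore a coarse invariant of all bounded geometry metric spaces, monogenic or not.
\item Neither direction of the proof of Theorem \ref{groups} changes $c$. So for $\sqcup\,\Gamma/\Gamma_n$, the best constant in Proposition \ref{equiv}(3) is exactly the Kazhdan constant of $(\Gamma,S)$.
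\end{enumerate}

\end{document}
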